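\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}\newcommand\RR{\mathbb R}
\newcommand\bb{\mathbf b}\newcommand\be{\mathbf e}\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}\newcommand\bw{\mathbf w}\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}\newcommand\bz{\mathbf z}
\newcommand\ee{\varepsilon}
\newcommand\hl{\widehat\lambda}\newcommand\ho{\widehat\omega}
\newcommand\dist{\operatorname{dist}}\newcommand\Adj{\operatorname{Adj}}
\newcommand\cov{\operatorname{covol}}\newcommand\rk{\operatorname{rk}}
\newcommand\norm[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Nota}{Notation}
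\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Exponents of diophantine approximation in dimension $2$\\ beyond numbers of Sturmian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint spectrum of the exponents $\lambda_2,\hl_2,\omega_2,\ho_2$ in the region $\ho_2>2$, $\omega_2<\infty$, $\lambda_2\le 1-C/\omega_2^2$, where $C$ is an absolute constant. It is cut out there by Jarn\'ik's identity and one inequality of Laurent. As a consequence, the values found by Po\"els for numbers of Sturmian type, which depend on two parameters $\sigma$ and $\delta$, are attained for every small real $\sigma$ and every $\delta\in[C\sigma^2,\sigma/(1+\sigma))$, always with $\lambda_2=1-\delta$. For each $\sigma\le 2/3$ the same holds on an interval of values of $\delta$ ending at $\sigma/(1+\sigma)$.
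\end{abstract}

{\footnotesize\noindent\textbf{MSC 2020}: 11J13 (Primary), 11H06, 11J82.\\
\textbf{Keywords}: simultaneous approximation, uniform exponent, joint spectrum, quantitative non-divergence.}

\section{Introduction}

Let $\xi$ be a real number which is neither rational nor quadratic, and put $\Xi=(1,\xi,\xi^2)$. Consider the two systems
\[
\norm\bx\le Y,\quad |\bx\cdot\Xi|\le Y^{-\omega}
\qquad\text{and}\qquad
\norm\bx\le Y,\quad \norm{\bx\wedge\Xi}\le Y^{-\lambda}
\]
in the unknown $\bx\in\ZZ^3\setminus\{0\}$. The exponent $\omega_2(\xi)$ is the supremum of the $\omega$ such that the first system is solvable for an unbounded set of $Y$. Requiring solvability for all large $Y$ defines $\ho_2(\xi)$. The second system gives $\lambda_2(\xi)$ and $\hl_2(\xi)$ in the same way. The \textsl{joint spectrum} is the set of all quadruples $(\lambda_2(\xi),\hl_2(\xi),\omega_2(\xi),\ho_2(\xi))$. It obeys the following relations \cite{Jar,Lau}.

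\begin{Prop}[Jarn\'ik, Laurent]\label{JL}
If $\omega_2(\xi)$ is finite, the exponents of $\xi$ satisfy
\[
\ho_2\ge2,\qquad \hl_2=1-\frac1{\ho_2},\qquad
\frac{\omega_2(\ho_2-1)}{\omega_2+\ho_2}\le\lambda_2\le\frac{\omega_2-\ho_2+1}{\ho_2}.
\]
\end{Prop}

Laurent showed that there is no other constraint when $(\xi,\xi^2)$ is replaced by a general point of the plane. On the parabola, the slice $\ho_2=2$ was recently settled by Shynarbek, Kadyrov, Tahir and Orynbassar \cite[Corollary~3]{SKTO}. When $\ho_2>2$, there are further constraints: $\ho_2\le\gamma^2$, where $\gamma$ is the golden ratio \cite{DS}, and $\lambda_2\le1$ (see \cite{Sch}). The first examples with $\ho_2>2$ are due to Roy \cite{Roy04}. They were generalized by Bugeaud and Laurent \cite{BL}, by Fischler \cite{Fis} and by Roy \cite{Roy07}. With his numbers of Sturmian type, Po\"els \cite{Poe1} proved the following result.

\begin{Thm}[Po\"els]\label{Poels}
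Let $\underline s=(s_k)$ be a bounded sequence of positive integers and let $1/\sigma=\limsup_k[s_{k+1};s_k,\dots,s_1]$. For each $\delta$ in a dense subset of $[0,\frac\sigma{1+\sigma}]$ containing $0$, some $\xi$ satisfies
\begin{equation}\label{formulas}
\omega_2(\xi)=\frac{2-\delta}\sigma+1-\delta,\qquad
\ho_2(\xi)=\frac1{1-\hl_2(\xi)}=1+(1-\delta)(1+\sigma)
\end{equation}
and $1-\delta\le\lambda_2(\xi)\le\max\big(1-\delta,\frac1{1-\delta+\sigma}\big)$. In particular $\lambda_2(\xi)=1-\delta$ provided that
\begin{equation}\label{extra}
\delta\le\frac\sigma2+1-\sqrt{\frac{\sigma^2}4+1}.
\end{equation}
\end{Thm}

This was extended to a larger class of numbers in \cite{Poe2}, where \eqref{extra} is still needed. The values of $\sigma$ form a set with empty interior \cite{Cas}, and each sequence $\underline s$ provides countably many $\delta$. The equality $\lambda_2=1-\delta$ means that Laurent's lower bound is attained. Our main result describes the joint spectrum in a whole region. Throughout the paper, $c=10^{-4}$.

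\begin{Thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\omega,\ho,\lambda$ be real numbers with
\[
\omega\ge3,\qquad \ho>2,\qquad \lambda\le\max\Big(\frac{\omega+c}{\omega+2},\ 1-\frac C{\omega^2}\Big).
\]
Then $(\lambda,1-1/\ho,\omega,\ho)$ belongs to the joint spectrum if and only if
\[
\lambda\ge\frac{\omega(\ho-1)}{\omega+\ho}.
\]
In that case it is attained by continuum many real numbers.
\end{Thm}

In particular, the set of values of $(\lambda_2,\omega_2,\ho_2)$ has non-empty interior in $\RR^3$. For large finite $\omega_2$, only the strip $1-C/\omega_2^2<\lambda_2\le1$ remains undecided. In terms of the parameters of Theorem~\ref{Poels}, we get the next two statements, with the same constant $C$. The first one covers every $\sigma$ of that theorem, since these satisfy $\sigma\le1/\gamma$.

\begin{Cor}\label{cor1}
For all real numbers $\sigma,\delta$ with
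\[
0<\sigma\le\frac23,\qquad \min\Big(C\sigma^2,\ (1-c)\frac\sigma{1+\sigma}\Big)\le\delta<\frac\sigma{1+\sigma},
\]
there are continuum many $\xi$ satisfying \eqref{formulas} and $\lambda_2(\xi)=1-\delta$.
\end{Cor}

\begin{Cor}\label{cor2}
If $\limsup_k s_k\ge3C$, then Theorem~\ref{Poels} holds with $\lambda_2(\xi)=1-\delta$ without the hypothesis \eqref{extra}, and the dense set may be taken to contain $[C\sigma^2,\frac\sigma{1+\sigma})$.
\end{Cor}

We do not remove \eqref{extra} for every sequence. The constant $C$ is effective but large, and in the Fibonacci case $\sigma=1/\gamma$ we only gain a short interval of values of $\delta$. Moreover, our numbers are not defined by a Sturmian recurrence, so the value of $\lambda_2$ at a Sturmian type number violating \eqref{extra} remains unknown. Some lower bound on $\delta$ is unavoidable in Corollary~\ref{cor1}, because $\ho_2$ takes only countably many values near $\gamma^2$ \cite{Poe2}.

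Here is our strategy. As in \cite{Lau}, the point $\Xi$ is the limit of a path made of rational points and rational lines. Our path must also converge to the parabola. The exponents are realized on lines which are almost tangent to it, that is, on quadratic polynomials with close roots. Such polynomials are also used in \cite{SKTO}. We follow one of these lines for a long time and leave it at a well chosen point (Section~\ref{S5}). The main difficulty is to exclude unexpectedly good rational points on the line. This is the problem of the \textsl{gray areas} of \cite{Poe1}. In Section~\ref{S6} we reach a new line without such points in two ways. The first uses a selection principle in a pencil of lines (Sections~\ref{S3} and~\ref{S4}). The second produces a line of very small discriminant by means of Roy's bracket \cite{Roy04}, which we iterate in the manner of \cite{Fis,Poe1}, but only a bounded number of times. The exponents are computed in Section~\ref{S7}.

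\section{Notations}

We write $\norm\cdot$ for the maximum norm. A point $\bv=(v_0,v_1,v_2)$ is identified with the matrix $\left(\begin{smallmatrix}v_0&v_1\\v_1&v_2\end{smallmatrix}\right)$, and we put
\[
\det\bv=v_0v_2-v_1^2,\qquad \Phi(\bu,\bv)=u_0v_2+u_2v_0-2u_1v_1.
\]
If $v_0\ne0$, we set $X(\bv)=v_1/v_0$ and $\ee(\bv)=\det\bv/v_0^2$, so that $\bv=v_0(1,X,X^2+\ee)$. We define
\[
\dist(\bu,\bv)=\max\big(|X(\bu)-X(\bv)|,\,|\ee(\bu)-\ee(\bv)|\big).
\]
We use this only for points with $|X|,|\ee|\le2$. For these, $\norm\bv\asymp|v_0|$ and $\norm{\bu\wedge\bv}\asymp\norm\bu\,\norm\bv\dist(\bu,\bv)$.

A polynomial $P=p_0+p_1T+p_2T^2$ is identified with $(p_0,p_1,p_2)$ and viewed as a line. We write $a(P)=p_2$, $\Delta(P)=p_1^2-4p_0p_2$ and $P^\perp=\{\bv\in\ZZ^3\,;\,P\cdot\bv=0\}$. If $P\in\ZZ^3$ is primitive and $\bu,\bv\in P^\perp$, then $\bu\wedge\bv\in\ZZ P$, and $\bu\wedge\bv=\pm P$ exactly when $(\bu,\bv)$ is a basis of $P^\perp$. The same holds with points and lines exchanged. Direct computations give
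\begin{equation}\label{basic}
P\cdot\bv=v_0\big(P(X(\bv))+a(P)\ee(\bv)\big),\qquad
\Delta(\bu\wedge\bv)=\Phi(\bu,\bv)^2-4\det\bu\det\bv.
\end{equation}
Suppose that $P=a(T-\alpha)(T-\alpha')$ has real roots, and put $\theta=|\alpha-\alpha'|$ and $L(\bv)=v_1-\alpha v_0$. Then
\begin{equation}\label{detL}
\det\bv=\frac{v_0\,(P\cdot\bv)}a-L(\bv)\big(L(\bv)+(\alpha-\alpha')v_0\big).
\end{equation}
In particular, if $P\cdot\bv=0$, if $\ee(\bv)=o(\theta^2)$ and if $\alpha$ is the root nearest to $X(\bv)$, then
\begin{equation}\label{near}
|X(\bv)-\alpha|\sim\frac{|\ee(\bv)|}\theta,\qquad |L(\bv)|\sim\frac{|\det\bv|}{\theta|v_0|}.
\end{equation}
When $P$ is primitive, $\bv\mapsto(v_0,L(\bv))$ maps $P^\perp$ isomorphically onto a lattice of covolume $|a|$.

Up to Section~\ref{S6}, asymptotic symbols refer to a height $H$ tending to infinity, and $H$ is assumed large in terms of the fixed exponents. Implied constants may depend on these exponents, unless they are said to be absolute.

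\section{Rational approximation to the values of a polynomial}\label{S3}

In this section we show that the values $f(m)$ of a real polynomial are rarely well approximable, unless a single rational function approximates $f$. We use the following case of \cite[Theorem~2.2]{Kle}, which refines the non-divergence estimate of \cite{KM}. The usual condition $r\le1$ is removed by rescaling $g$.

\begin{Thm}[Kleinbock]\label{KM}
Let $g:\RR\to\mathrm{GL}_n(\RR)$ have polynomial entries of degree at most $D$, let $I$ be a bounded interval and let $r>0$. Suppose that $\sup_{x\in I}\cov(g(x)\Gamma)\ge r^{\rk\Gamma}$ for each non-zero subgroup $\Gamma\subset\ZZ^n$. Then, for $0<s\le1$, the set of $x\in I$ such that $g(x)\ZZ^n$ has a non-zero vector of norm less than $sr$ has measure $O(s^\varsigma|I|)$. Here $\varsigma>0$ and the implied constant depend only on $n$ and $D$.
\end{Thm}

The proof below works with spaces of polynomials of large degree, which are almost stable under multiplication by $f$. This device is familiar from Roth's theorem with moving targets \cite{Voj}. Rational functions play a comparable role in Huxley's work on rational points near a curve \cite{Hux}.

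\begin{Lem}\label{poly}
Fix an integer $k\ge1$ and real numbers $K\ge1$, $\eta>0$. Let $f\in\RR[T]$ have degree at most $k$, and let $M\ge H^\eta$, $1\le Z\le H^K$ and $H^{-K}\le\rho\le1$. Then one of the following holds.
\begin{itemize}
\item[(a)] There are $A,B\in\ZZ[T]$, not both zero and of degree $O(1)$, such that $|B|\le\rho Z$ and $|Bf-A|\le\rho/Z$ on $[0,M]$.
\item[(b)] For all but $O(M/(\log H)^2)$ integers $m\in[0,M]$, each non-zero $(A,B)\in\ZZ^2$ satisfies
\[
\max\big(|B|/Z,\ Z|Bf(m)-A|\big)\ge\rho H^{-\eta}.
\]
\end{itemize}
The implied constants depend only on $k,K,\eta$.
\end{Lem}

\begin{proof}
Fix an integer $d\ge4k(2K+\eta)/\eta$. The pairs $(A,B)\in\ZZ[T]^2$ with $\deg A\le d+k$ and $\deg B\le d$ form a group $\mathcal L$ of rank $2d+k+2$. Let $g(x)$ map $(A,B)$ to the list of coefficients of the polynomials
\[
Z^{-1}B(x+T)\quad\text{and}\quad Z\,(Bf-A)(x+T).
\]
Its entries are polynomials in $x$ of degree at most $d+k$, and $|\det g(x)|=Z^k$. Put
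\[
r=\min_\Gamma\ \sup_{x\in[0,M]}\cov(g(x)\Gamma)^{1/\rk\Gamma},
\]
where $\Gamma$ runs over the non-zero subgroups of $\mathcal L$. The minimum exists, since only finitely many $g(0)\Gamma$ have covolume below a given bound. Theorem~\ref{KM} applies with this $r$.

Suppose first that $r<\rho H^{-\eta/4}$, and let $\Gamma$ attain the minimum. On a set $\mathcal X\subset[0,M]$ of measure at least $M/2$, the first minimum of $g(x)\mathcal L$ is $\gg r$. For $x\in\mathcal X$, Minkowski's second theorem shows that all minima of $g(x)\Gamma$ are $\ll r$. For two pairs whose images have norm $\ll r$, the polynomial
\[
\Omega=A_1B_2-A_2B_1=B_1(B_2f-A_2)-B_2(B_1f-A_1)
\]
is such that $\Omega(x+T)$ has coefficients $O(r^2)=o(1)$. Its leading coefficient is an integer, so $\Omega=0$. Therefore $\Gamma\subset\ZZ[T]\,(A_0,B_0)$ for some $A_0,B_0$ which are coprime in $\ZZ[T]$.

For each $x\in\mathcal X$, there is thus a non-zero $G\in\ZZ[T]$ with $\norm{g(x)(GA_0,GB_0)}\ll r$. The polynomial $G(x+T)$ has norm at least $1$, and in bounded degree the norm of a product is comparable to the product of the norms. Hence $|B_0|\ll rZ$ and $|B_0f-A_0|\ll r/Z$ on $\mathcal X$. By Lagrange interpolation at well spaced points of $\mathcal X$, these bounds extend to $[0,M]$. This gives (a).

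Suppose now that $r\ge\rho H^{-\eta/4}$, and put $\nu=\rho H^{-\eta/2}$. Outside a set of measure $O(MH^{-\varsigma\eta/4})$, the first minimum of $g(x)\mathcal L$ is at least $\nu$. For such $x$, Minkowski's second theorem shows that the minimum of index $d+k+2$ is
\[
\ll\big(Z^k\nu^{-d-k-1}\big)^{1/(d+1)}=\nu^{-1}(Z/\nu)^{k/(d+1)}\le\nu^{-1}H^{\eta/4}.
\]
The elements of $\mathcal L$ which are proportional over $\QQ(T)$ to a given non-zero pair form a group of rank at most $d+k+1$. So there are two pairs with $\Omega\ne0$ whose images have norm $\ll\nu^{-1}H^{\eta/4}$.

Evaluate them at an integer $m$ with $|m-x|\le(\log H)^2$ and $\Omega(m)\ne0$. We get two independent vectors of norm $o(\rho^{-1}H^\eta)$ in the unimodular lattice $\{(B/Z,Z(Bf(m)-A))\,;\,A,B\in\ZZ\}$. Any non-zero vector of this lattice is independent of one of them, so it has norm at least $\rho H^{-\eta}$. To obtain (b), cut $[0,M]$ into intervals of length $(\log H)^2$. Each interval which contains a suitable $x$ has at most $2d+k$ exceptional integers, and the other intervals have total length $O(MH^{-\varsigma\eta/4})$.
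\end{proof}

\section{Pencils of lines}\label{S4}

The purpose of this section is Proposition~\ref{pencil}. It transfers a lower bound for $|\det|$ from one line of a pencil to most of the others, with a gain.

Let $\by\in\ZZ^3$ be primitive, with $y_0\det\by\ne0$ and $|X(\by)|,|\ee(\by)|\le2$. For $P\in\by^\perp$ we put $U(P)=P'(X(\by))$. By \eqref{basic}, $P$ is determined by $U(P)$ and $a(P)$, and
\begin{equation}\label{disc}
\norm P\asymp\max(|U(P)|,|a(P)|),\qquad \Delta(P)=U(P)^2+4\ee(\by)a(P)^2.
\end{equation}
For a basis $(P,Q)$ of $\by^\perp$, the first coordinate of $P\wedge Q=\pm\by$ is
\begin{equation}\label{basis}
U(P)a(Q)-U(Q)a(P)=\pm y_0.
\end{equation}

\begin{Def}
Let $P\in\by^\perp$ satisfy $4|\ee(\by)|a(P)^2<U(P)^2$. Let $\alpha$ be its root nearest to $X(\by)$, so that $D(P):=P'(\alpha)$ is the square root of $\Delta(P)$ with the sign of $U(P)$. Write each $\bv\in P^\perp$ as $F(\bv)\by+s(1,\alpha,\alpha^2)$ with $F(\bv),s\in\RR$. We say that $\bv$ lies \textsl{beyond} $\by$ if $\bv\ne0$ and $|F(\bv)|<1$.
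\end{Def}

If $a(P)\ne0$, then $F(\bv)=L(\bv)/L(\by)$. If $P=\by\wedge\bb$, then
\begin{equation}\label{F}
F(\bb)=\frac{\Phi(\by,\bb)-D(P)}{2\det\by}.
\end{equation}
Indeed, write $\bb=F(\bb)\by+s\mathbf a$ with $\mathbf a=(1,\alpha,\alpha^2)$. Then $P'(\alpha)=s(\by\wedge\mathbf a)\cdot(0,1,2\alpha)=s\Phi(\by,\mathbf a)$, while $\Phi(\by,\bb)=2F(\bb)\det\by+s\Phi(\by,\mathbf a)$.

\begin{Prop}\label{pencil}
There is an absolute constant $K_0\ge15$ with the following property. Fix $K\ge15$ and $0<\eta<1/100$. Let $\by$ be as above and let $R_0,R_1\in\by^\perp$ be linearly independent, all three of norm at most $H^3$. Put $U_i=U(R_i)$ and $a_i=a(R_i)$, and let $M\ge H^{1/100}$ and $\mu>0$. Suppose that
\begin{itemize}
\item[(i)] $|\ee(\by)|a_i^2\le H^{-\eta}U_i^2$ for $i=0,1$, and $|\det\by|\le H^{-\eta}|U_0|$;
\item[(ii)] $MH^\eta\le|U_0/U_1|\le M^2$;
\item[(iii)] $\Delta(R_1)$ is not a square, and $|\det\bw|\ge\mu$ for each $\bw\in R_1^\perp$ beyond $\by$ with $\norm\bw\le H^{K_0}$.
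\end{itemize}
Then the following holds for all but $o(M)$ integers $m\in[0,M]$. If $R=R_0+mR_1$ is primitive, then $\Delta(R)$ is not a square, and each $\bv\in R^\perp$ beyond $\by$ with $\norm\bv\le H^K$ satisfies
\[
|\det\bv|\ge H^{-\eta}\min\big(|U_0|,\mu M^2\big).
\]
\end{Prop}

\begin{proof}
In this proof, the exponent in $H^{O(1)}$ is absolute. Since $\Delta(R_1)$ is not a square, $\det$ does not vanish on $R_1^\perp\setminus\{0\}$, so we may assume $\mu\ge1$. Choose $S\in\ZZ^3$ of norm $H^{O(1)}$ with $S\cdot\by=1$. Put $\bb_i=R_i\wedge S$ and $\bb(m)=\bb_0+m\bb_1$. Then $\by\wedge\bb(m)=R_0+mR_1$, and this polynomial has discriminant
\[
\Delta(m)=(U_0+mU_1)^2+4\ee(\by)(a_0+ma_1)^2.
\]
By (i), $|\Delta(m)/U_0^2-1|\le1/2$ on the complex disc $|m|\le|U_0/U_1|/10$. Let $D(m)$ be the holomorphic square root of $\Delta(m)$ on this disc with $D(0)=D(R_0)$, and put
\[
f(m)=\frac{D(m)-\Phi(\by,\bb(m))}{2\det\by}.
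\]
On $[0,M]$ we have $D(m)\sim U_0$. For $\bv=A\by+B\bb(m)$, formulas \eqref{F} and \eqref{basic} give
\begin{equation}\label{factor}
F(\bv)=A-Bf(m),\qquad \det\bv=F(\bv)\big(F(\bv)\det\by+BD(m)\big).
\end{equation}
Define $\rho>0$ by $\rho^2=H^{-\eta/4}\min(1,\mu M^2/|U_0|)$. Put $\rho'=\rho H^{-\eta/8}$ and $K'=K+10$, and note that $\rho'\ge H^{-2}$. By (ii) and Cauchy's estimates, some Taylor polynomial $\tilde f$ of $f$, of degree bounded in terms of $K$ and $\eta$, satisfies $|f-\tilde f|\le H^{-4K'}$ on $[0,M]$. We apply Lemma~\ref{poly} to $\tilde f$, with the exponents $K'$ and $\eta/8$, for each power of two $Z\le H^{K'}$.

Suppose that (b) holds for each $Z$. We discard the $O(M/\log H)$ exceptional integers $m$. Let $R$ and $\bv$ be as in the statement. Then $\bv=A\by+B\bb(m)$ with $A,B\in\ZZ$ and $1\le|B|\le\norm{\by\wedge\bv}\le2H^{K+3}$. Choosing $Z$ with $|B|/\rho'<Z\le2|B|/\rho'$, we find $|BF(\bv)|\ge\rho'^2/4$. By \eqref{factor} and (i), it follows that $|\det\bv|\gg\rho'^2|U_0|$, which implies the required bound. If $\Delta(R)$ were a square, the root $\alpha$ of $R$ would be rational. An integer point of norm $O(H^{12})$ proportional to $(1,\alpha,\alpha^2)$ would then violate this bound.

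It remains to exclude (a). Suppose that $A,B\in\ZZ[T]$, not both zero and of bounded degree, satisfy $|B|\le\rho Z$ and $|A-Bf|\le2\rho/Z$ on $[0,M]$. Then $B\ne0$, for otherwise $A$ would vanish at all integers of $[0,M]$. Since $\by,\bb_0,\bb_1$ are linearly independent, the vector $\bv(m)=A(m)\by+B(m)\bb(m)$ has degree $e=\max(\deg A,1+\deg B)\ge1$ in $m$. Its leading coefficient is
\[
\bw=A_e\by+B_{e-1}\bb_1\in R_1^\perp\setminus\{0\},
\]
where $A_i,B_i$ denote the coefficients of $A,B$. By \eqref{factor}, $|\det\bv(m)|\ll\rho^2|U_0|$ on $[0,M]$. Hence
\[
1\le|\det\bw|\ll\rho^2|U_0|M^{-2e}.
\]
This gives $e\le150$ and $|\det\bw|<\mu$. To contradict (iii), we now show that $\bw$ lies beyond $\by$ and has norm $H^{O(1)}$.

Put $D_1=D(R_1)\sim U_1$ and write $\Delta(m)=D_1^2(m+m_*)^2+\Delta_*$. By (i), $m_*\sim U_0/U_1$. The number $4D_1^2\Delta_*=16\ee(\by)(U_0a_1-U_1a_0)^2$ is non-zero. It is an integer, being minus the discriminant of the polynomial $\Delta(m)$. So $H^{-O(1)}\le|\Delta_*|\le H^{O(1)}$. In terms of $\zeta=D(m)+D_1(m+m_*)$, we have
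\[
m=-m_*+\frac{\zeta-\Delta_*/\zeta}{2D_1},\qquad D(m)=\frac{\zeta+\Delta_*/\zeta}2.
\]
Thus $A(m)-B(m)f(m)=G(\zeta)$ for a Laurent polynomial $G$ with exponents in $[-e,e]$. By \eqref{F}, its coefficient of $\zeta^e$ is $(2D_1)^{-e}F(\bw)$, where $F$ now refers to $R_1$.

On $[0,M]$ we have $\zeta\sim2U_0$ and $d\zeta/dm=D_1\zeta/D(m)\sim2U_1$. So the polynomial $\zeta^eG(\zeta)$, of degree at most $2e$, is $O(\rho|U_0|^e)$ on an interval of length $\asymp|U_1|M$. Looking at its top coefficient and using (ii), we obtain
\[
|F(\bw)|\ll\rho\Big(\frac{|U_0|}{|U_1|M^2}\Big)^e\le\rho=o(1).
\]
Thus $\bw$ lies beyond $\by$. By interpolation, all coefficients of $G$ are $H^{O(1)}$. The substitution $\zeta\mapsto-\Delta_*/\zeta$ fixes $m$ and changes the sign of $D(m)$, whence
\[
B(m)D(m)=\big(G(-\Delta_*/\zeta)-G(\zeta)\big)\det\by.
\]
Therefore $B(m)$, $A(m)$ and $\bv(m)$ are $H^{O(1)}$ on $[0,M]$. It follows that $\norm\bw\le H^{K_0}$ for an absolute constant $K_0$.
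\end{proof}

\section{Admissible pairs}\label{S5}

We now define the almost tangent lines which realize the exponents, and we explain how to leave them.

\begin{Nota}
We fix $\omega\ge3$. An absolute constant $C_0\ge10^4$ will be chosen in Section~\ref{S62}. A real number $t$ is \textsl{allowed} if $0<t\le\max(c,1-C_0/\omega)$. We set
\[
\kappa(t)=\frac{2t}{\omega-t},\qquad \lambda(t)=\frac{\omega+t}{\omega+2-t},\qquad
\tau(t)=\min\Big(t,\frac{1-t}4,10^{-3}\Big).
\]
The functions $\kappa$ and $\lambda$ are increasing. For allowed $t$ we have $\kappa(t)\le\kappa_0:=\min(10^{-3},3/\omega)$ and $\lambda(t)\ge\lambda_0:=\omega/(\omega+2)\ge3/5$. Below, $t$ is allowed and $\tau=\tau(t)$.
\end{Nota}

\begin{Def}\label{adm}
Let $P=a(T-\alpha)(T-\alpha')\in\ZZ[T]$ be primitive and irreducible, with a marked real root $\alpha$, and let $\by^-\in P^\perp$. Put $H=\norm P$, and define $\theta$ and $L$ as in Section~2. The pair $(\by^-,P)$ is \textsl{$t$-admissible} if
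\begin{itemize}
\item[(A1)] $|\alpha|\le1-2/H$ and $H^{-\omega/1000}\le\theta\le H^{-t-2\tau}$;
\item[(A2)] $|L(\by^-)|\ge H^{-1.1}$;
\item[(A3)] $|\det\bv|\ge\theta H^{1-\tau}$ for each non-zero $\bv\in P^\perp$ with $|L(\bv)|<|L(\by^-)|$ and $\norm\bv\le H^{K_0\omega}$.
\end{itemize}
\end{Def}

We fix such a pair. Note that $|a|\asymp H$. If $\bv$ is as in (A3) and $|L(\bv)|\le1/2$, then \eqref{detL} and $|\det\bv|\ge1$ give
\begin{equation}\label{bad}
|v_0L(\bv)|\ge H^{1-\tau}/2.
\end{equation}
We put
\[
h=\log H,\qquad b=\frac{\omega-t}2\,h,\qquad Y=e^{b+h},\qquad \rho=H^{-\omega-1}/\theta.
\]
By (A1) we have
\begin{equation}\label{sizes}
HY^{-2}\le\rho H^{-2\tau},\qquad \rho Y\le H^{-1.49},\qquad \rho=o(\theta).
\end{equation}

\begin{Lem}\label{exit}
For either choice of sign, there are a real number $\beta$ with $\rho\le\pm(\beta-\alpha)\le2\rho$ and a primitive point $\by\in P^\perp$ with the following properties.
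\begin{itemize}
\item[(a)] Each $\bv\in P^\perp$ with $1\le|v_0|\le Y$ satisfies $|X(\bv)-\beta|\ge h^{-2}\min(\rho,H/v_0^2)$.
\item[(b)] If in addition $|L(\bv)|<\min(1/2,|L(\by^-)|)$, then $|X(\bv)-\beta|\gg h^{-2}H^{1-\tau}/v_0^2$.
\item[(c)] We have $h^{-2}Y\le|y_0|\le Y$, $\ |X(\by)-\beta|\le h^2HY^{-2}$ and $|\ee(\by)|\asymp H^{-\omega-1}$.
\end{itemize}
We call $\by$ an \textsl{exit point} of the pair.
\end{Lem}

\begin{proof}
Distinct values of $X(\bv)$ with $\bv\in P^\perp$ and $Z\le|v_0|<2Z$ are at least $|a|/(4Z^2)$ apart. So $O(1+\rho Z^2/H)$ of them lie within $3\rho$ of $\alpha$. The numbers $\beta$ which they exclude in (a) have measure $O(\rho/h^2)$. Only $O(h)$ powers of two $Z$ are needed, so some $\beta$ satisfies (a).

If $|X(\bv)-\beta|<\rho/h^2$, then (b) follows from (a). Otherwise $|X(\bv)-\alpha|\le3h^2|X(\bv)-\beta|$, and (b) follows from \eqref{bad}.

Minkowski's theorem gives a primitive $\by\in P^\perp$ with $|y_0|\le Y$ and $|y_1-\beta y_0|\le H/Y$. We have $y_0\ne0$ and $|L(\by)|\le3\rho Y$, so (b) applies to $\by$. If $|X(\by)-\beta|\ge\rho/h^2$, then
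\[
h^{-2}H^{1-\tau}\ll y_0^2|X(\by)-\beta|=\frac{|y_1-\beta y_0|^2}{|X(\by)-\beta|}\le\frac{h^2H^2}{\rho Y^2}\le h^2H^{1-2\tau},
\]
which is false. Hence (a) gives $|X(\by)-\beta|\ge h^{-2}H/y_0^2$. The first two assertions of (c) follow. Finally, $|X(\by)-\alpha|\asymp\rho$, so that $|\ee(\by)|\asymp\rho\theta$.
\end{proof}

\begin{Lem}\label{cover}
Let $H^{2.2}\le S\le H^{\omega+1}$ and $SS'\ge H^{1+2\tau}$. Then each translate of $[0,S]\times[0,S']$ contains a point $(v_0,L(\bv))$ with $\bv\in P^\perp$.
\end{Lem}

\begin{proof}
Consider the minima of the lattice of these points with respect to $[-S,S]\times[-S',S']$. If the first one were at most $H^{1+\tau/3}/(SS')$, some $\bv\ne0$ would satisfy $|v_0|\le S$, $|L(\bv)|<H^{-1.1}$ and $|v_0L(\bv)|\le H^{1-4\tau/3}$. This contradicts \eqref{bad}. By Minkowski's second theorem, the second minimum is therefore $O(H^{-\tau/3})$. So the rectangle contains a translate of a parallelogram spanned by two independent lattice vectors.
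\end{proof}

\begin{Def}\label{defsucc}
Let $\by$ be an exit point and let $H\le E\le H^{0.45\omega}$. Put
\[
L_*=\frac1{a(\alpha-\alpha')},\qquad V=\frac{L_*}{X(\by)-\alpha},\qquad W=\frac E{\theta H^\omega}.
\]
An \textsl{$E$-successor} of $\by$ is a point $\bz\in\ZZ^3$ with
\[
P\cdot\bz=1,\qquad 0\le z_0/V-1\le3\theta,\qquad W\le L(\bz)-L_*\le3W.
\]
\end{Def}

Note that $|V|\asymp H^\omega$, that $\theta|V|W\asymp E$, and that $W=o(1/H)$.

\begin{Lem}\label{succ}
Let $\bz$ be an $E$-successor of $\by$, and put $Q=\by\wedge\bz$. Then $\bz$ and $Q$ are primitive, and
\begin{gather*}
\norm\bz\asymp H^\omega,\qquad|\det\bz|\asymp E,\qquad\ee(\bz)=o(\ee(\by)),\qquad\dist(\by,\bz)\asymp|\ee(\by)|,\\
Q'(X(\bz))\sim Q'(X(\by)),\qquad |Q'(X(\by))|\asymp\norm Q\asymp\norm\by/H.
\end{gather*}
\end{Lem}

\begin{proof}
Primitivity follows from $P\cdot\bz=1$ and $P\wedge Q=\by$. By \eqref{detL},
\[
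\det\bz=z_0(\alpha-\alpha')(L_*-L(\bz))-L(\bz)^2.
\]
As $|L_*|=\Delta(P)^{-1/2}\le1$, this gives $|\det\bz|\asymp E$, hence $\ee(\bz)=o(H^{-\omega-1})$. Since $W=o(\theta|L_*|)$, we have
\[
X(\bz)-\alpha=L(\bz)/z_0=(X(\by)-\alpha)(1+O(\theta)).
\]
So $x:=X(\bz)-X(\by)$ satisfies $|x|\ll\rho\theta\asymp|\ee(\by)|$. The estimates of $\norm\bz$, $\dist(\by,\bz)$ and $\norm Q$ follow. Applying \eqref{basic} to $Q$ at both points, we get
\[
Q'(X(\by))\,x+a(Q)\big(x^2+\ee(\bz)-\ee(\by)\big)=0.
\]
Thus $|a(Q)|\ll|Q'(X(\by))|$, and we conclude with \eqref{disc}.
\end{proof}

\section{Construction of bridges}\label{S6}

In this section we join an exit point to a new admissible pair, by a path too regular to affect the exponents. Given a sequence of primitive points $\by_k$, no two consecutive ones being proportional, we let $P_k$ be a primitive polynomial proportional to $\by_{k-1}\wedge\by_k$, and we put
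\[
n_k=\log\norm{\by_k},\qquad h_k=\log\norm{P_k},\qquad \ell_k=-\log\big(\norm{\by_k}\dist(\by_k,\by_{k+1})\big).
\]
Suppose that $(\by_{k-1},P_k)$ is $t$-admissible, that $\by_k$ is an exit point and that $\by_{k+1}$ is a successor. With $h=h_k$ and $b=(\omega-t)h/2$, Lemmas~\ref{exit} and~\ref{succ} give
\begin{equation}\label{event}
n_k\sim b+h,\qquad \ell_k\sim(1+\kappa(t))b=\lambda(t)(b+h),\qquad h_{k+1}\sim b,\qquad n_{k+1}\sim\omega h=(2+\kappa(t))b.
\end{equation}
Moreover $L(\by_k)=o(L(\by_{k-1}))$. If $n_{k-1}\le n_k$, then $X(\by_k)$ is much closer to $\alpha$ than $X(\by_{k-1})$, so that
\begin{equation}\label{entry}
e^{-\ell_{k-1}}\asymp|L(\by_{k-1})|.
\end{equation}

\begin{Prop}\label{bridge}
Let $t,t'$ be allowed, and let $\by_0=\by$ be an exit point of a $t$-admissible pair $(\by^-,P)$ of large height $H$. There are primitive points $\by_1,\dots,\by_r$, where $\by_1$ is a successor of $\by$, and a polynomial $P^+$ of height $H^+\ge2H$ such that $(\by_r,P^+)$ is $t'$-admissible. Furthermore, for any exit point $\by_{r+1}$ of this pair and any successor $\by_{r+2}$, we have
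\begin{itemize}
\item[(B1)] $n_k\ge n_{k-1}$ and $\ell_k-\ell_{k-1}\to\infty$ as $H\to\infty$, for $1\le k\le r+1$;
\item[(B2)] $(1+\kappa_0)h_{k+1}\le\ell_k\le\lambda_0n_k$, for $1\le k\le r$;
\item[(B3)] $n_{k+1}\le\omega h_k$, for $1\le k\le r$;
\item[(B4)] $n_{k-1}-\ell_{k-1}\le0.9\,h_k$ and $n_k-h_k\le\lambda_0(h_k+\ell_{k-1})$, for $1\le k\le r$.
\end{itemize}
\end{Prop}

The proof occupies the rest of this section. We keep the notation of Section~\ref{S5} for $(\by^-,P)$ and put $\tau'=\tau(t')$. The objects attached to $P^+$ are written $\alpha^+,\theta^+,L^+$. Both constructions give $H^+\ge e^b$ and $|\alpha^+-\alpha|\ll\rho=o(1/H)$, so that $|\alpha^+|\le1-2/H^+$.

\subsection{The case $t'\le c$}\label{S61}

Write $\kappa=\kappa(t)$. We have
\[
h\le0.667\,b,\qquad \tau h\le0.0007\,b,\qquad th\le-\log\theta\le0.0021\,b.
\]
We apply Proposition~\ref{pencil} three times, with $e^b$ in place of $H$ and with $\eta>0$ small in terms of $\omega,t,t'$.

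\medskip\noindent\textbf{First line.}
Put $E=e^{0.88b}$ and $M=(EH^{-1-3\tau})^{1/2}\ge e^{0.1b}$. The integer solutions of $P\cdot\bz=1$ form a coset of $P^\perp$. By Lemma~\ref{cover}, there are such a solution $\bz^*$ and a point $\bw\in P^\perp$ with
\[
0\le\frac{z_0^*}V-1\le\theta,\quad W\le L(\bz^*)-L_*\le2W,\qquad
\frac\theta M\le\frac{w_0}V\le\frac{2\theta}M,\quad 0\le L(\bw)\le\frac WM.
\]
Then $\bz^*+m\bw$ is an $E$-successor for each integer $m\in[0,M]$. Take $R_0=\by\wedge\bz^*$ and $R_1=\by\wedge\bw$. By Lemma~\ref{succ}, $|a_0|\ll|U_0|\asymp|y_0|/H$. The polynomial $R_1$ is a multiple of $P$, with
\[
|a_1|=|y_0L(\bw)-w_0L(\by)|\asymp\frac{|y_0|}{HM},
\]
because $|L(\by)|\asymp\rho|y_0|$ and $W=o(1/H)$. Hence $|U_1|\asymp\theta|a_1|$ and $|U_0/U_1|\asymp M/\theta$, which gives (ii). Hypothesis (i) holds since $|\ee(\by)|\ll\theta^2/H$ and $|\det\by|\ll H$. By (A3), hypothesis (iii) holds with $\mu=\theta H^{1-\tau}$, and $\mu M^2=\theta EH^{-4\tau}\ge e^{0.875b}$.

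We obtain a successor $\by_1=\bz$ such that $P_1=\by\wedge\bz$ has non-square discriminant and
\begin{equation}\label{mu1}
|\det\bv|\ge e^{0.87b}\quad\text{for $\bv\in P_1^\perp$ beyond $\by$ with $\norm\bv\le e^{K_0b}$.}
\end{equation}
By Lemma~\ref{succ}, the roots of $P_1$ are at distance $\gg1$, and the same root is nearest to $X(\by)$ and to $X(\bz)$. So \eqref{near} gives $|F(\bz)|=e^{-(0.12+o(1))b}$. In particular, each point of $P_1^\perp$ beyond $\bz$ lies beyond $\by$.

\medskip\noindent\textbf{Second line.}
We now work in the pencil $\bz^\perp$. Complete $P_1$ to a basis $(P_1,Q)$ of it, and choose a prime $p\asymp e^{1.1b}\norm{P_1}/|z_0|$. Note that $p\to\infty$. Take $R_1=P_1$, so that $|U_1|\asymp\norm{P_1}=e^{b+o(b)}$. Choose $R_0\in pQ+\ZZ P_1$ with $|U_0|\asymp e^{1.09b}$. By \eqref{basis}, $U_1a_0-U_0a_1=\pm pz_0$, so that $|a_0|\asymp e^{1.1b}$.

Since $|\det\bz|\asymp e^{0.88b}$ and $|\ee(\bz)|\le e^{-3b}$, Proposition~\ref{pencil} applies with $M=e^{0.089b}$ and, by \eqref{mu1}, with $\mu=e^{0.87b}$. The polynomial $R_0+mR_1$ is primitive for all $m$ outside one residue class modulo $p$. We obtain a primitive irreducible $P_2\in\bz^\perp$ with $|a(P_2)|\asymp\norm{P_2}\asymp e^{1.1b}$, whose roots are at distance $\asymp e^{-0.01b}$, and such that
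\begin{equation}\label{mu2}
|\det\bv|\ge e^{1.047b}\quad\text{for $\bv\in P_2^\perp$ beyond $\bz$ with $\norm\bv\le e^{K_0b}$.}
\end{equation}
Let $L_2$ be the linear form attached to the root of $P_2$ nearest to $X(\bz)$. By \eqref{near}, $|L_2(\bz)|\asymp e^{-(1.11+\kappa)b}$. Minkowski's theorem gives a primitive point $\by_2=\bx\in P_2^\perp$ with $|x_0|\le e^{2.3b}$ and $|L_2(\bx)|\ll e^{-1.2b}$. It lies beyond $\bz$. Write $|x_0|=e^{ub}$ and $|\det\bx|=e^{vb}$. By \eqref{mu2} and \eqref{detL}, we have, up to $o(1)$,
\begin{equation}\label{uv}
1.047\le v\le u-1.21,\qquad 2.257\le u\le2.3.
\end{equation}

\medskip\noindent\textbf{Third line.}
Complete $P_2$ to a basis $(P_2,Q^*)$ of $\bx^\perp$. Take $R_1=P_2$, so that $|U_1|\asymp e^{1.09b}$. Choose $R_0\in Q^*+\ZZ P_2$ with $|a_0|\asymp e^{(u-1.099)b}$. Then $U_1a_0=o(x_0)$, and \eqref{basis} gives $|U_0|\asymp e^{(u-1.1)b}$.

Take $M=e^{(u-2.2)b}$, $\mu=e^{1.047b}$ and $K=2K_0\omega$. By \eqref{mu2} and \eqref{uv}, the hypotheses of Proposition~\ref{pencil} hold. Moreover $\mu M^2\ge|U_0|$, since $u>2.255$. All polynomials $R_0+mR_1$ are primitive. So we obtain a primitive irreducible $P^+\in\bx^\perp$ with
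\[
H^+\asymp e^{(u-1.099)b},\qquad\theta^+\asymp e^{-0.001b},\qquad |L^+(\bx)|\asymp e^{-(u-v-0.001)b},
\]
such that $|\det\bv|\gg e^{-\eta b}\theta^+H^+$ for each $\bv\in(P^+)^\perp$ beyond $\bx$ of norm at most $e^{Kb}$. This gives (A3) if $\eta<\tau'$. Condition (A1) holds because $t'+2\tau'\le3\cdot10^{-4}$, and (A2) follows from \eqref{uv}.

Thus $r=2$. By \eqref{event} and \eqref{entry}, the sizes are as follows, in units of $b$ and up to $o(1)$:
\[
\begin{array}{c|ccc}
k&n_k&\ell_k&h_{k+1}\\\hline
0&\le1.667&1+\kappa&1\\
1&2+\kappa&1.11+\kappa&1.1\\
2&u&u-v-0.001&u-1.099\\
3&(\omega+2-t')h_3/2&(\omega+t')h_3/2&
\end{array}
\]
In these units, \eqref{uv} gives $1.158\le h_3\le1.201$, $\ 1.209\le\ell_2\le1.252$ and $\ell_2-h_3\ge0.008$. Conditions (B1)--(B4) follow by inspection, with strict inequalities, since $\kappa\le\kappa_0\le0.001$, $\lambda_0\ge0.6$ and $\omega\ge3$.

\begin{Rem}\label{start}
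There are $c$-admissible pairs of arbitrarily large height. Indeed, $(m^2+m-1)T^2-(2m+1)T+1$ has discriminant $5$. For large $m$, together with any point $\by^-$ on it with $|L(\by^-)|\ge1$, it forms a $c$-admissible pair for the value $1000$ of $\omega$. Apply the above construction to it, with $t'=c$ and with $K$ as large as needed for the third line. The resulting pair is $c$-admissible for our given $\omega\ge3$.
\end{Rem}

\subsection{The case $c<t'\le1-C_0/\omega$}\label{S62}

Here $\omega>C_0$. Put $N=\omega h/2$ and $j=\lceil1/\tau'\rceil$. Then $1000\le j\le2\omega/(cC_0)$. We write $x\approx y$ if $x-y=O(jh)$ with an absolute implied constant. We choose $C_0$ so large that $j/\omega\le10^{-3}$ and that all such error terms below are smaller than $N/100$.

\medskip\noindent\textbf{The bracket.}
Following Roy \cite{Roy04}, we consider
\[
[\bv,\bw]=\bv\Adj(\bw)\bv=\Phi(\bv,\bw)\bv-(\det\bv)\bw.
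\]
It satisfies $\det[\bv,\bw]=(\det\bv)^2\det\bw$ and $[\bv,[\bv,\bw]]=(\det\bv)^2\bw$. With $S=\ee(\bw)+(X(\bv)-X(\bw))^2$, we have $\Phi(\bv,\bw)=v_0w_0(S+\ee(\bv))$. If $S\ne0$, it follows that
\[
X([\bv,\bw])=X(\bv)+\frac{\ee(\bv)(X(\bv)-X(\bw))}S,\qquad \ee([\bv,\bw])=\frac{\ee(\bv)^2\ee(\bw)}{S^2}.
\]
Among points with $\ee\ne0$ and $\ee=o(H^{-2})$, write $\bw\prec\bv$ if $\ee(\bv)=o(\ee(\bw))$ and $|X(\bv)-X(\bw)|\ll H|\ee(\bw)|$. This relation is transitive, and it implies $S\sim\ee(\bw)$. With $\nu(\bv)=-\frac12\log|\ee(\bv)|$, we deduce that
\begin{equation}\label{prec}
\bw\prec\bv\quad\Longrightarrow\quad \bv\prec[\bv,\bw]\ \text{ and }\ \nu([\bv,\bw])=2\nu(\bv)-\nu(\bw)+o(1).
\end{equation}

\medskip\noindent\textbf{The points.}
Minkowski's theorem gives a primitive $\bu\in P^\perp$ with $|u_0|\le e^{N/2}$ and $|L(\bu)|\le He^{-N/2}$. By \eqref{detL}, $1\le|\det\bu|\ll H$ and $\log|u_0|=N/2+O(h)$. By \eqref{near} and $\theta\ge1/H$, we have $\bu\prec\by$.

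Let $q$ be a power of $7$ with $H^6\le q\le7H^6$. For $\be=(x^2,xy,y^2)$, the three quadratic forms $P\cdot\be$, $\Phi(\be,\bu)$, $\Phi(\be,\by)$ in $(x,y)$ are non-zero modulo $7$. Together they vanish at no more than six of the eight points of $\mathbb P^1(\mathbb F_7)$. Choose integers $x,y$ for which all three are prime to $7$. After multiplying $\be$ by an integer prime to $7$ and modifying it modulo $q$, we may assume $P\cdot\be=1$. Apply Lemma~\ref{cover} to the rectangle of Definition~\ref{defsucc} with $E=H^{14}$, translated and scaled by $1/q$. We get an $H^{14}$-successor $\bz\in\be+qP^\perp$. It satisfies
\begin{equation}\label{seven}
q\mid\det\bz,\qquad 7\nmid\Phi(\bz,\bu)\Phi(\bz,\by),\qquad \by\prec\bz.
\end{equation}
Put $\bx_0=\by$, and define primitive points by the proportionalities
\[
\bx_1\parallel[\bz,\bu],\qquad \bx_{i+1}\parallel[\bx_i,\bx_{i-1}]\quad(1\le i<j),\qquad \bz'\parallel[\bx_j,\bz],\qquad \by'\parallel[\bz',\by].
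\]
The bridge is $(\by_1,\dots,\by_r)=(\bz,\bx_1,\dots,\bx_j,\bz',\by')$. Up to $O(h)$, the values of $\nu$ at $\bu,\by,\bz$ are $N/2,N,2N$. By \eqref{prec}, we have $\bz\prec\bx_1\prec\dots\prec\bx_j\prec\bz'\prec\by'$ and
\[
\nu(\bx_i)\approx(2.5i+1)N,\qquad\nu(\bz')\approx5jN,\qquad\nu(\by')\approx(10j-1)N.
\]

For $i\ge1$, the point $\bx_i$ is proportional to
\[
G_i=\big(\bz\Adj(\bu)\bz\Adj(\by)\big)^{i-1}\bz\Adj(\bu)\bz,
\]
and $\bz'$ is proportional to $G_j\bz^{-1}G_j$. So $\bz$, $\bx_i$, $\bz'$ are proportional to products of $m=1$, $2i$, $4j-1$ factors $\bz$ respectively, separated by single factors $\Adj(\bu)$ or $\Adj(\by)$. Modulo $7$ we have $\bz\Adj(\bw)\bz\equiv\Phi(\bz,\bw)\bz$. By \eqref{seven}, each of these products is congruent to a non-zero multiple of $\bz$, so its content is prime to $7$. The corresponding primitive point $\bv$ therefore satisfies $q^m\mid\det\bv$, whence
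\begin{equation}\label{dets}
6mh\le\log|\det\bv|\le16mh.
\end{equation}
We also get $\log|\det\by'|\approx0$. Consequently $\log\norm\bv\approx\nu(\bv)$ for all our points, and $\log\norm{\bw\wedge\bv}\approx\nu(\bv)-\nu(\bw)$ when $\bw\prec\bv$. For $0\le k<r$, we have
\begin{equation}\label{ells}
\ell_k\approx n_k\approx\nu(\by_k),\qquad \ell_k\le n_k-\log|\det\by_k|+O(1).
\end{equation}

\medskip\noindent\textbf{The new pair.}
The line $R=\by\wedge[\bz,\bu]$ contains all the $\bx_i$. By \eqref{basic}, $\Delta(R)$ differs from the square of the integer $\Phi(\by,[\bz,\bu])$ by a non-zero integer of size $e^{O(h)}$. Since $\log|\Phi(\by,[\bz,\bu])|\approx2.5N$, the discriminant $\Delta(R)$ is positive and is not a square. Define $R^*$ by $R^*\cdot\bv=R\cdot[\bz',\bv]$, that is,
\[
R^*=(R\cdot\bz')(z_0'T^2-2z_1'T+z_2')-(\det\bz')R.
\]
Then $R^*\cdot\by'=0$. The map $\bv\mapsto[\bz',\bv]$ multiplies the form $\det$ by $(\det\bz')^2$, so its transpose does the same to the dual form $\Delta$. Thus $\Delta(R^*)=(\det\bz')^2\Delta(R)$.

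As $\by\wedge\bu$ is a multiple of $P$ and $P\cdot\bz=1$, we have
\[
|R\cdot[\bx_j,\bz]|=|\det\bx_j|\,|R\cdot\bz|=|\det\bx_j\det\bz|\,\norm{\by\wedge\bu}/H.
\]
The content of $[\bx_j,\bz]$ is $e^{O(jh)}$, since its square divides the determinant. Hence $\log|R\cdot\bz'|\approx N/2$, and
\[
|a(R^*)|\asymp\norm{R^*},\qquad\log\norm{R^*}\approx(5j+0.5)N,\qquad\log\sqrt{\Delta(R^*)}\approx2.5N.
\]
Let $P^+$ be the primitive part of $R^*$, and mark its root nearest to $X(\by')$. Then $-\log\theta^+\approx(5j-2)N$. Using $H^+\theta^+\ge1$ and \eqref{near}, we find
\[
(5j-2.01)N\le\log H^+\le(5j+0.51)N,\qquad -\log|L^+(\by')|\approx(5j+1)N.
\]
This gives (A2). Moreover $1\le\theta^+H^+\le e^{3N}\le(H^+)^{\tau'}$. So (A3) follows from $|\det\bv|\ge1$, and (A1) follows from $t'+3\tau'\le1$ and $\omega\ge1000$. The pair $(\by',P^+)$ is therefore $t'$-admissible.

\medskip\noindent\textbf{Conditions (B1)--(B4).}
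The five lines of the bridge are listed below. Since $\bu,\by,\bz$ are linearly independent, each of them is distinct from the next. The product of the heights of two distinct lines is at least half the norm of their primitive common point. So the upper bound in each row yields the lower bound in the next one. All entries are in units of $N$, up to $0.01$.
\[
\begin{array}{c|c|c|c}
\by_{k-1},\by_k&P_k\text{ proportional to}&h_k&2h_k+\ell_{k-1}-n_k\\\hline
\by,\bz&\by\wedge\bz&1&1\\
\bz,\bx_1&\bu\wedge\bz&[1,\ 1.5]&\ge0.5\\
\bx_i,\bx_{i+1}&\by\wedge\bx_1&[2,\ 2.5]&\ge1.5\\
\bx_j,\bz'&\bz\wedge\bx_j&[2.5j-1.5,\ 2.5j-1]&\ge2.5j-2\\
\bz',\by'&\by\wedge\bz'&[2.5j+1,\ 5j-1]&\ge3
\end{array}
\]
By \eqref{entry}, $\ell_r\approx(5j+1)N$. Condition (B1) then follows from \eqref{ells} and \eqref{event}.

For $1\le k\le r$, we have $\ell_k-h_{k+1}\ge0.4N\ge(3/\omega)\,6jN\ge\kappa_0h_{k+1}$. For $k<r$, the integer $m$ attached to $\by_k$ satisfies $n_k\le3mN$. So \eqref{dets} and \eqref{ells} give $\ell_k\le(1-4/\omega)n_k+O(1)\le\lambda_0n_k$. Also $\ell_r\le0.6\,n_r$. This proves (B2).

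For $k<r$, we have $n_{k+1}\le10jN\le\omega h_k$. For $k=r$, we have
\[
n_{r+1}\le(\omega+2)(2.5j+0.26)N\le\omega(2.5j+0.99)N\le\omega h_r.
\]
This proves (B3). Finally, $n_{k-1}-\ell_{k-1}\approx0$, and the last column of the table gives
\[
2h_k+\ell_{k-1}-n_k\ge0.4N\ge(2/\omega)\,10jN\ge(1-\lambda_0)(h_k+\ell_{k-1}).
\]
This proves (B4) and completes the proof of Proposition~\ref{bridge}.\qed

\section{The exponents of the limit point}\label{S7}

We now concatenate infinitely many bridges. The method for reading the exponents off such a path is classical; compare \cite{DS,Lau}.

\begin{Prop}\label{expo}
Let $t_1\le t_2$ be allowed. There are continuum many real numbers $\xi$, neither rational nor quadratic, with
\[
\omega_2(\xi)=\omega,\qquad\ho_2(\xi)=2+\kappa(t_1),\qquad\lambda_2(\xi)=\lambda(t_2).
\]
\end{Prop}

\begin{proof}
Start from a pair given by Remark~\ref{start}. Apply Lemma~\ref{exit} and Proposition~\ref{bridge} repeatedly, with $t'$ equal to $t_1$ and $t_2$ in turn. This produces an infinite sequence $(\by_k)$. We call $k$ an \textsl{exit index} if $(\by_{k-1},P_k)$ is one of the admissible pairs of the construction, so that $\by_k$ is its exit point. All other large indices satisfy (B4). By \eqref{event}, (B2) and (B3), we have $h_k\to\infty$ and
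\begin{equation}\label{all}
(1+\kappa(t_1)-o(1))h_{k+1}\le\ell_k\le(\lambda(t_2)+o(1))n_k,\qquad n_{k+1}\le(\omega+o(1))h_k.
\end{equation}
By (B1), $\dist(\by_k,\by_{k+1})=o(\dist(\by_{k-1},\by_k))$. Moreover $\ee(\by_k)\to0$ along the exit indices. So $\by_k$ converges projectively to a point $\Xi=(1,\xi,\xi^2)$, and $\norm{\by_k\wedge\Xi}\asymp e^{-\ell_k}$.

At an exit index, with the notation of Section~\ref{S5}, we have
\begin{equation}\label{xibeta}
|\xi-\beta|\ll h^2HY^{-2}=o(\rho).
\end{equation}
Hence the two signs in Lemma~\ref{exit} lead to different numbers $\xi$. We get continuum many of them in this way. For any polynomial $R$ and any point $\bv$, we shall use the estimate
\begin{equation}\label{star}
R\cdot\bv=v_0R(\xi)+O\big(\norm R\,\norm{\bv\wedge\Xi}\big).
\end{equation}

\medskip\noindent\textbf{The exponent $\omega_2$.}
Let $R\in\ZZ^3\setminus\{0\}$. By \eqref{star}, there is a constant $C_1$ such that $|R(\xi)|\gg e^{-n_k}$ whenever $\ell_k\ge\log\norm R+C_1$ and $R\cdot\by_k\ne0$. Such indices exist, because no line contains all $\by_k$ with $k$ large. In particular, $\xi$ is neither rational nor quadratic.

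Suppose that $\norm R$ is large, and take the least such $k$. If $\ell_{k-2}<\log\norm R+C_1$, then $h_{k-1}\le\log\norm R+C_1$ by \eqref{all}. Otherwise $R$ vanishes at $\by_{k-2}$ and $\by_{k-1}$. It is then a multiple of $P_{k-1}$, and the same bound holds. Thus $n_k\le(\omega+o(1))\log\norm R$, and $\omega_2(\xi)\le\omega$.

At an exit index $k$, \eqref{star} applied to $\by_k$ and to $\by_{k+1}$ gives $|P_k(\xi)|\asymp\norm{P_k}^{-\omega}$. So $\omega_2(\xi)=\omega$.

\medskip\noindent\textbf{The exponent $\ho_2$.}
Given a large $Z$, choose $k$ with $\norm{P_k}\le Z<\norm{P_{k+1}}$. The lattice $\by_k^\perp$ has covolume $\asymp e^{n_k}$. By \eqref{star}, the linear form $R\mapsto R(\xi)$ has norm $O(e^{-n_k-\ell_k})$ on the plane spanned by this lattice. So there is a non-zero $R\in\by_k^\perp$ with
\[
\norm R\ll Z,\qquad |R(\xi)|\ll e^{-\ell_k}/Z.
\]
Indeed, if $Z^2\le e^{n_k}$ we take $R=P_k$. Otherwise we apply Minkowski's theorem to a rectangle with sides $\asymp Z$ and $e^{n_k}/Z$, the first one along the kernel of the form. By \eqref{all}, it follows that $\ho_2(\xi)\ge2+\kappa(t_1)$.

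Conversely, fix $0<\eta<1$ and let $k$ be a large exit index with parameter $t_1$. Let $R\in\ZZ^3\setminus\{0\}$ have norm at most $e^{(1-\eta)b}$. If $R\cdot\by_k\ne0$, then \eqref{star} and \eqref{event} give $|R(\xi)|\gg e^{-n_k}\ge H^{-\omega}$. If $R\cdot\by_k=0$, then $R\wedge P_k$ is an integer multiple of $\by_k$ of norm $o(\norm{\by_k})$. So $R$ is a multiple of $P_k$, and again $|R(\xi)|\gg H^{-\omega}$. As $\omega h=(2+\kappa(t_1))b$ and $\eta$ is arbitrary, we get $\ho_2(\xi)\le2+\kappa(t_1)$.

\medskip\noindent\textbf{The exponent $\lambda_2$.}
By \eqref{event}, $\lambda_2(\xi)\ge\lambda(t_2)$. Suppose that this inequality is strict. Then, for some $\eta>0$, there are primitive points $\bv$ of arbitrarily large norm such that $n=\log\norm\bv$ and $\ell=-\log\norm{\bv\wedge\Xi}$ satisfy
\begin{equation}\label{toogood}
\ell\ge(\lambda(t_2)+\eta)n.
\end{equation}
Let $C_2$ be a large constant, and define $k$ by $\ell_{k-1}+C_2<\ell\le\ell_k+C_2$. By \eqref{all}, $n\le(1-\eta')n_k$ for some fixed $\eta'>0$. So $\bv$ is proportional neither to $\by_{k-1}$ nor to $\by_k$. By \eqref{star} and \eqref{all},
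\[
|P_k\cdot\bv|\ll e^{n+h_k-n_k-\ell_k}+e^{h_k-\ell}=o(1),
\]
so that $\bv\in P_k^\perp$.

Suppose first that $k$ is not an exit index. For $i=k-1$ and $i=k$, we have
\[
e^{h_k}\le\norm{\bv\wedge\by_i}\ll e^{n-\ell_i}+e^{n_i-\ell}.
\]
For $i=k$ this gives $\ell\le n_k-h_k+O(1)$. For $i=k-1$, by the first part of (B4), it gives $n\ge h_k+\ell_{k-1}-O(1)$. The second part of (B4) then yields $\ell\le\lambda_0n+O(1)$, contradicting \eqref{toogood}.

Suppose now that $k$ is an exit index, with parameter $t\le t_2$. By \eqref{xibeta}, $|L(\bv)|\le e^{-\ell}+3\rho Y$. By \eqref{entry}, \eqref{sizes} and (A2), this is less than $\min(1/2,|L(\by_{k-1})|)$ if $C_2$ is large enough. Lemma~\ref{exit}(a) and \eqref{xibeta} show that $|\xi-\beta|=o(|X(\bv)-\beta|)$. Hence Lemma~\ref{exit}(b) gives
\[
e^{-\ell}\ge|v_1-\xi v_0|\gg h^{-2}H^{1-\tau}e^{-n}.
\]
Since $\tau\le t$ and $(1-t)h\sim(1-\lambda(t))n_k$, we obtain $\ell\le(\lambda(t)+o(1))n$. This again contradicts \eqref{toogood}.
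\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollaries~\ref{cor1} and~\ref{cor2}}

We take $C=2C_0$.

\begin{proof}[Proof of Theorem~\ref{main}]
The condition is necessary by Proposition~\ref{JL}. Suppose that it holds, and define $t_1>0$ and $t_2$ by $\ho=2+\kappa(t_1)$ and $\lambda=\lambda(t_2)$. Since $\lambda(t_1)=\omega(\ho-1)/(\omega+\ho)$, we have $t_1\le t_2$. Moreover
\[
\lambda(c)\ge\frac{\omega+c}{\omega+2},\qquad
\lambda\Big(1-\frac{C_0}\omega\Big)=1-\frac{2C_0}{\omega^2+\omega+C_0}\ge1-\frac C{\omega^2}.
\]
So $t_1$ and $t_2$ are allowed. We conclude by Proposition~\ref{expo} and Jarn\'ik's identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Put $t=1-\delta(1+\sigma)/\sigma>0$ and $\omega=2/\sigma+t\ge3$. Then
\[
\omega=\frac{2-\delta}\sigma+1-\delta,\qquad 2+\kappa(t)=1+(1-\delta)(1+\sigma),\qquad\lambda(t)=1-\delta.
\]
By hypothesis, either $t\le c$ or $t\le1-C\sigma\le1-C_0/\omega$. We apply Proposition~\ref{expo} with $t_1=t_2=t$.
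\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
We have $\sigma\le1/(3C)$. So the right-hand side of \eqref{extra} is at least $\sigma/2-\sigma^2/8\ge C\sigma^2$. We use Theorem~\ref{Poels} for $\delta<C\sigma^2$, and Corollary~\ref{cor1} for $\delta\ge C\sigma^2$.
\end{proof}

\end{document}
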